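\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}

\title[The generalized Terao Conjecture in small degrees]
{A short proof of the generalized Terao Conjecture in small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

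\begin{document}

\begin{abstract}
Let $\nu(\A)$ be the largest dimension of a homogeneous component of the
Jacobian module of a complex line arrangement $\A$. Dimca and Pokora proved
that the intersection lattice determines $\nu(\A)$ when $\A$ has at most $12$
lines, or $13$ lines and maximal multiplicity different from $5$. We give a
short proof, which also covers $14$ lines. As in the work of Anghel and Stan,
the tool is the inflection curve of a logarithmic vector field. The proof uses
no computer and assumes no case of Terao's Conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A\colon f=0$ be a set of $d$ distinct lines in $\PP^2$, with
$f\in S=\C[x,y,z]$. A derivation $\theta$ of $S$ is \emph{logarithmic} if
$\alpha$ divides $\theta(\alpha)$ for each linear factor $\alpha$ of $f$. These
derivations form a graded module
\[
D(\A)=SE\oplus D_0(f),
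\]
where $E$ is the Euler derivation and $D_0(f)$ consists of the derivations
killing $f$, that is, of the Jacobian relations. The degree of a derivation is
that of its coefficients, and $r(\A)$ denotes the least degree of an element of
$D(\A)\setminus SE$. Let $n_k$ count the points lying on exactly $k\ge2$ lines,
and let $m(\A)$ be the largest multiplicity which occurs. These numbers are read
off from the intersection lattice $\LL(\A)$, and so is the Tjurina number
$\tau(\A)$, since
\begin{equation}\label{eq:nk}
\sum_k\binom k2n_k=\binom d2,\qquad \sum_k(k-1)^2n_k=\tau(\A).
\end{equation}

The Jacobian module $N(f)$ is the saturation of the ideal $(f_x,f_y,f_z)$ modulo
this ideal. The invariant $\nu(\A)=\max_j\dim N(f)_j$ vanishes exactly for free
arrangements. By \cite[Theorem 1.1 and Proposition 3.2]{AD}, it is given by
\begin{equation}\label{eq:nu}
\nu(\A)=(d-1)^2-\tau(\A)-\rho\,(d-1-\rho),
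\qquad
\rho=\min\Bigl\{r(\A),\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\Bigr\}.
\end{equation}
The following statement contains Terao's Conjecture, according to which freeness
depends only on the lattice.

\begin{conjecture}\label{C1}
The lattice $\LL(\A)$ determines $\nu(\A)$.
\end{conjecture}

By a \emph{counterexample} we mean a pair $\A,\A'$ with $\LL(\A)\cong\LL(\A')$
and $\nu(\A)>\nu(\A')$. Put $r=r(\A)$, $r'=r(\A')$ and $m=m(\A)$. In view of
\eqref{eq:nu}, the inequality $\nu(\A)>\nu(\A')$ amounts to
\begin{equation}\label{eq:C2}
r<r'\qquad\text{and}\qquad d\ge2r+3 .
\end{equation}

\subsection*{Results of the paper}

We prove the following.

\begin{theorem}\label{thmA}
A counterexample with $r\le5$ must have $d=13$ and $r=m=5$. In particular,
Conjecture \ref{C1} is true for $d\le12$, for $d=13$ when $m(\A)\ne5$, and for
$d=14$.
\end{theorem}

The second assertion follows from the first, because $d\le14$ forces $r\le5$ in
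\eqref{eq:C2}. The first is the combination of Propositions \ref{P:small},
\ref{P:conic} and \ref{P:four}.

For $d\le13$ this is the main theorem of Dimca and Pokora
\cite[Theorem 1.3]{DP}. Their proof relies on Terao's Conjecture in small
degrees \cite{BK}, on its nearly free analogue \cite{DIM}, and on a computer
classification of lattices. The work closest to ours is that of Anghel and Stan
\cite[Theorem A]{AS}, who settle all $d\le14$ without this classification. They
show that the inflection curve of a minimal derivation, once the lines of $\A$
are removed from it, is singular along a scheme of length $\nu(\A)$. This leaves
only the case $d=13$, $\nu(\A)=1$, $\nu(\A')=0$, for which they quote Terao's
Conjecture for thirteen lines from \cite{DIM}. The inflection curve was applied
to Terao's Conjecture independently by Monteiro, S\'a Earp and Silva
\cite{MSS}. With computer assistance, Conjecture \ref{C1} has since been proved
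for $d\le20$ \cite{AS20}, and it fails for $d=21$ \cite{C21}.

Thus only the proof is new here. We keep the strategy of \cite{AS} and the
deletion argument of \cite[Lemma 3.4]{DP}, and we simplify in two places. First,
the one-variable identity \eqref{eq:wronski} replaces the local analysis of
\cite[\S4]{AS} at the points of $\A$. Secondly, and this is the main point,
Terao's Conjecture for thirteen lines is no longer needed. Its proof in
\cite{DIM} draws on multirestrictions, on addition and deletion for nearly free
arrangements and on a case analysis of thirteen types of lines, while the one in
\cite{BK} is a machine computation. In its place, Subsection \ref{sub:four}
counts the pairs of quadruple points which are not joined by a line of $\A$: the
inflection curve allows at most two such pairs, and we find three. Formula
\eqref{eq:nu} and the Chern classes of the logarithmic bundle are the only
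results on arrangements that we use without proof.

\subsection*{Conventions}

The same letter denotes a line and its equation, and $\A$ also stands for the
union of its lines. For $p\in\PP^2$, we write $m_p$ for the number of lines of
$\A$ through $p$, and we call $p$ a \emph{simple point} if $m_p=1$.

\section{Preliminaries on vector fields}
\label{sec:prelim}

A homogeneous derivation $\theta$ of degree $r$, taken modulo $SE$, is the same
thing as a section $v$ of $T_{\PP^2}(r-1)$. In the chart $z=1$,
\[
v=P\partial_x+Q\partial_y,\qquad P=\theta(x)-x\theta(z),\quad
Q=\theta(y)-y\theta(z).
\]
A \emph{zero} will always mean a zero of $v$. A line $L$ is \emph{invariant} if
$L$ divides $\theta(L)$. In that case $v$ restricts to a section of
$T_L(r-1)=\OO_L(r+1)$. Two invariant lines meet at a zero.

The \emph{inflection polynomial} of $\theta$, see \cite{Per}, is the form of
degree $3r$ given by
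\[
W=\det\begin{pmatrix}
x&y&z\\ \theta(x)&\theta(y)&\theta(z)\\
\theta^2(x)&\theta^2(y)&\theta^2(z)
\end{pmatrix}.
\]
Up to a constant factor, it is independent of the linear coordinates. Row
operations show that it does not change when we add $hE$ to $\theta$, with $h$ a
homogeneous rational function of degree $r-1$. Taking $h=-\theta(z)/z$, we get
in the chart $z=1$
\begin{equation}\label{eq:W}
W=P\,v(Q)-Q\,v(P)=P^2Q_x+PQ(Q_y-P_x)-Q^2P_y .
\end{equation}

Suppose that the origin is a zero, and let $M$ be the matrix of the linear part
of $v$ there. With $w=(x,y)^{T}$, the expansion of \eqref{eq:W} starts with the
quadratic form
\[
\det(Mw,M^2w)=\det M\cdot\det(w,Mw).
\]
Call the zero \emph{non-degenerate} if $\det M\neq0$, and call a line through it
an \emph{eigenline} if its direction is an eigenvector of $M$. We have proved
the following.

\begin{lemma}\label{lem:jet}
At every zero, $W$ has multiplicity at least two. If the multiplicity is exactly
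two, then the zero is non-degenerate, and its eigenlines are the lines in the
tangent cone of $W=0$.
\end{lemma}

Now let $p$ be a point on an invariant line $L$. Choose coordinates with
$L=\{y=0\}$ and $p=(0:0:1)$, and subtract a multiple of $E$ so that
$\theta(y)=0$. Then, for some forms $a,b$ of degree $r$,
\begin{equation}\label{eq:normal}
\theta=b\,\partial_x-a\,\partial_z,\qquad
v=(ax+b)\,\partial_x+ay\,\partial_y .
\end{equation}
Since $\theta(x-cy)=b$ for all $c\in\C$, \emph{every other invariant line
through $p$ divides $b$}. Substituting \eqref{eq:normal} into \eqref{eq:W}, we
see that $L$ divides $W$, and that
\begin{equation}\label{eq:wronski}
W/y=(ax+b)(a_xb-ab_x)\qquad\text{on the affine line } y=0,\ z=1 .
\end{equation}

For the remaining lines we use the classical count of tangencies, which plays a
similar role in the study of convex foliations \cite{BM}.

\begin{lemma}\label{lem:tang}
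If a line $\ell$ is not invariant, then $\theta(\ell)|_\ell$ is a nonzero binary
form of degree $r$. Its order at $p\in\ell$ is
\begin{enumerate}
\item at least $1$ if $p$ is a zero, and at least $2$ if moreover $\ell$ is an
eigenline at $p$;
\item at least $k-1$ if $p$ lies on $k$ invariant lines.
\end{enumerate}
\end{lemma}

\begin{proof}
In an affine chart centred at $p$, the functions $\theta(\ell)$ and $v(\ell)$
agree on $\ell$, which gives (i). For (ii), use \eqref{eq:normal}. Then
$\ell=x-cy$ for some $c$, and $\theta(\ell)=b$ is divisible by $k-1$ distinct
lines through $p$.
\end{proof}

\section{Reduction to thirteen lines}
\label{sec:reduction}

Call a counterexample \emph{minimal} if no counterexample, of any degree, has a
smaller value of $r$. In the three lemmas below, $\A,\A'$ is a minimal
counterexample and $\theta\in D(\A)\setminus SE$ has degree $r$.

Recall, for instance from \cite{AD}, that the sheaf $\F$ associated with
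$D_0(f)$ is a rank two bundle with $c_1=1-d$ and $c_2=(d-1)^2-\tau(\A)$, and
that $\F(1)\subset T_{\PP^2}$ is the sheaf of vector fields tangent to $\A$. Let
$Z$ be the vanishing scheme of $\theta$ as a section of $\F(r)$. Its points are
zeros of $v$, and outside $\A$ it coincides with the vanishing scheme of $v$.

\begin{lemma}\label{lem:finite}
There are finitely many zeros, and $Z$ has length $\nu(\A)\ge1$.
\end{lemma}

\begin{proof}
If $v$ vanishes along an irreducible curve $h=0$, then
$\theta\equiv h\theta_1$ modulo $SE$, and every line of $\A$ other than $h=0$ is
invariant under $\theta_1$. As $\deg\theta_1<r$, the curve must be a line of
$\A$. Remove it from $\A$, and remove the corresponding line $L'$ from $\A'$.
This gives arrangements $\B,\B'$ with isomorphic lattices and $r(\B)\le r-1$.
Since $L'\cdot D(\B')\subset D(\A')$, we have $r(\B')\ge r'-1\ge r$. Thus
$\B,\B'$ satisfies \eqref{eq:C2} in degree $d-1$, against minimality.

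So $Z$ is finite, of length $c_2(\F(r))=(d-1)^2-\tau(\A)-r(d-1-r)$. By
\eqref{eq:nu} this equals $\nu(\A)$, and $\nu(\A)>\nu(\A')\ge0$.
\end{proof}

\begin{lemma}\label{lem:reduced}
The square of an invariant line never divides $W$. Hence $W=fq$, where $q$ is a
form of degree $3r-d$ with $q|_L\ne0$ for all $L\in\A$.
\end{lemma}

\begin{proof}
Suppose that $L=\{y=0\}$ is invariant and that $y^2$ divides $W$. By Lemma
\ref{lem:finite}, the factor $ax+b$ in \eqref{eq:wronski} is not identically
zero on $L$. Therefore the Wronskian $a_xb-ab_x$ is, and $a|_L$, $b|_L$ are
linearly dependent. After a linear change of $x$ and $z$, we may assume that
$b|_L=0$, and then $a|_L\ne0$.

A line of $\A$ missing $(0:0:1)$ has the form $z-cx-c'y$, and it divides
$\theta(z-cx-c'y)=-(a+cb)$. If $N_c$ of these lines have a given value of $c$,
it follows that $(z-cx)^{N_c}$ divides $a|_L$. Hence $\sum_cN_c\le r$, which
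says that all but at most $r$ lines of $\A$ are concurrent. The same is then
true for $\A'$. Place the common point of these lines of $\A'$ at $(0:0:1)$, and
let $g$ be the product of the remaining ones. Then
$g\partial_z\in D(\A')\setminus SE$, so $r'\le r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:order}
Let $p\in L\in\A$, and write $v$ as in \eqref{eq:normal}.
\begin{enumerate}
\item If $p\in Z$, then $q|_L$ has order at least $3$ at $p$.
\item If $m_p\ge2$ and $a(p)=0$, then $q|_L$ has order at least $2$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $a(p)=0$ and that $b|_L$ has order at least $k\ge1$ at $p$. The two
factors in \eqref{eq:wronski} then have orders at least $1$ and $2$ if $k=1$,
and at least $2$ and $k$ if $k\ge2$. Since $(f/y)|_L$ has order $m_p-1$, the
order of $q|_L$ is at least $k+3-m_p$.

Let $g$ be the product of the $m_p-1$ other lines of $\A$ through $p$. It
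divides $b$, so in (ii) we can take $k=m_p-1$. Near $p$, the fields tangent to
$\A$ have the basis $x\partial_x+y\partial_y$, $g\partial_x$, in which $v$ has
the coordinates $a$ and $b/g$. In (i) both vanish at $p$, so we can take
$k=m_p$.
\end{proof}

\begin{proposition}\label{P:small}
Every counterexample with $r\le5$ is minimal and has $r=5$, $d=13$. Moreover,
$Z$ is disjoint from $\A$, and $q=0$ is a conic which is singular at each point
of $Z$.
\end{proposition}

\begin{proof}
Take first a minimal counterexample with $r\le5$. By \eqref{eq:C2},
\[
\deg q=3r-d\le r-3\le2 .
\]
Lemmas \ref{lem:reduced} and \ref{lem:order}(i) show that $Z$ misses $\A$. By
Lemma \ref{lem:jet}, the form $q$ then has multiplicity at least two at each
point of the non-empty scheme $Z$. So $\deg q=2$, whence $r=5$ and $d=13$. In
particular no counterexample has $r\le4$, and all those with $r=5$ are minimal.
\end{proof}

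This already proves Conjecture \ref{C1} for $d\le12$ and for $d=14$.

\section{Degree thirteen}
\label{sec:thirteen}

From now on $\A,\A'$ is a counterexample with $d=13$ and $r=5$. We keep the
notation of Section \ref{sec:reduction} and fix a point $o\in Z$, so that
$o\notin\A$.

\subsection{The residual conic}
The equality $\nu(\A)=1$ below is due to Anghel and Stan
\cite[Theorem 5.3]{AS}.

\begin{proposition}\label{P:conic}
The following hold.
\begin{enumerate}
\item $q=\ell_1\ell_2$, where $\ell_1,\ell_2$ are distinct eigenlines at $o$.
Every invariant line belongs to $\A\cup\{\ell_1,\ell_2\}$.
\item The only zero outside $\A$ is $o$, and $\nu(\A)=1$, $\tau(\A)=108$.
\item A zero at a simple point of $\A$ lies on exactly one $\ell_i$, and this
$\ell_i$ is an eigenline there.
\item Every invariant line contains exactly six zeros.
\item $m\le5$.
\end{enumerate}
\end{proposition}

\begin{proof}
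(i) The multiplicity of $W$ at $o$ is exactly two. By Lemma \ref{lem:jet}, the
zero $o$ is non-degenerate and its eigenlines are the components of $q=0$.
Suppose that there is only one, say $o=(0:0:1)$ and $q=y^2$. Then
$P_x(o)=Q_y(o)=\lambda\ne0$ and $Q_x(o)=0$. The line $y=0$ is not invariant by
Lemma \ref{lem:reduced}, so $Q(x,0)=cx^k+O(x^{k+1})$ with $c\ne0$ and $k\ge2$.
Now \eqref{eq:W} gives
\[
W(x,0)=kc\lambda^2x^{k+1}+O(x^{k+2}),
\]
although $y$ divides $W$. This contradiction proves the first claim. The second
holds because invariant lines divide $W$.

(ii) The conic has no singular point other than $o$, and $o$ is non-degenerate.
So $Z$ is the reduced point $o$. Hence $\nu(\A)=1$, and
$\tau(\A)=144-35-1$ by \eqref{eq:nu}.

(iii) By Lemma \ref{lem:jet} such a zero lies on the conic. It differs from $o$,
so $W$ has multiplicity exactly two there, and the same lemma applies again. It
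also shows that this zero is non-degenerate.

(iv) Let $m_p\ge2$ and $p\in L\in\A$. As $o\notin L$, the roots of $q|_L$ are
simple, so $a(p)\ne0$ by Lemma \ref{lem:order}(ii). Since $v(y)=ay$, the
equation of $L$ is an eigenvector of the transpose of the linear part of $v$ at
$p$, with nonzero eigenvalue. Using two lines through $p$, we see that $p$ is
non-degenerate. Thus all zeros are non-degenerate, and on an invariant line $v$
induces a section of $\OO(6)$ with simple roots.

(v) Suppose that $m_p\ge6$. By Lemma \ref{lem:tang} the line $po$ is invariant,
because $5+1>r$. It is not in $\A$, so $p$ lies on at least seven invariant
lines. By Lemma \ref{lem:tang}(ii), every line through $p$ is then invariant,
contrary to (i).
\end{proof}

\subsection{The case \texorpdfstring{$m\le4$}{m at most 4}}
\label{sub:four}
Assume now that $m\le4$. With $\tau(\A)=108$, the equations \eqref{eq:nk} give
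\[
n_2=3n_4-12,\qquad n_3=30-3n_4,
\]
so $n_4\le10$. Let $e_i$ be the number of zeros on $\ell_i$ which are simple
points of $\A$. Counting the six zeros on each of the thirteen lines, we get
$78=e_1+e_2+2n_2+3n_3+4n_4$, that is
\begin{equation}\label{eq:e}
e_1+e_2=12-n_4 .
\end{equation}
By Lemma \ref{lem:tang}(ii) and the inequality $3+3>r$,
\begin{equation}\label{eq:join}
\text{two points, each on at least four invariant lines, span an invariant
line.}
\end{equation}

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{enumerate}
\item One has $e_i\le2$. If $e_i=2$, then $\ell_i$ is invariant and meets $\A$
in five points, of multiplicities $4,4,3,1,1$.
\item At most two pairs of quadruple points of $\A$ are not joined by a line of
$\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\ell_i$ is an eigenline at $o$ and at $e_i$ further zeros. If it is
not invariant, Lemma \ref{lem:tang}(i) gives $2(1+e_i)\le5$, so $e_i\le1$. If it
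is invariant, it meets $\A$ exactly at its five zeros other than $o$. Their
multiplicities are at most $4$ and add up to $13$. So at most two of them equal
$1$, and two do only for $4,4,3,1,1$. This proves (i).

Likewise, at most two of these five multiplicities equal $4$, so an invariant
$\ell_i$ joins at most one pair of quadruple points. Now (ii) follows from
\eqref{eq:join} and Proposition \ref{P:conic}(i).
\end{proof}

\begin{proposition}\label{P:four}
No counterexample has $d=13$, $r=5$ and $m\le4$.
\end{proposition}

\begin{proof}
Let $k_L$ be the number of quadruple points on $L\in\A$, so that
$\sum_Lk_L=4n_4$.

Suppose first that $n_4=10$. Then $n_3=0$, so $L$ carries $12-3k_L\ge0$ double
points, and $12-2k_L\le6$ intersection points in all. Hence $k_L\in\{3,4\}$. As
$\sum_Lk_L=40$, one line has $k_L=4$ and twelve have $k_L=3$. They join
$6+12\cdot3=42$ of the $45$ pairs of quadruple points, contradicting Lemma
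\ref{lem:pairs}(ii).

Suppose next that $n_4\le9$. By \eqref{eq:e} and Lemma \ref{lem:pairs}(i), we
may assume that $e_1=2$. Then $\ell_1$ is invariant, and it contains two
quadruple points $p_1,p_2$, a triple point $p_3$ and two simple points of $\A$.
Let $T_1,T_2,T_3\in\A$ be the lines through $p_3$, and let $U_1,U_2\in\A$ be the
lines through the simple points. Counting $\ell_1$, each $p_j$ lies on at least
four invariant lines.

Let $p\notin\ell_1$ be a quadruple point. The three lines $pp_j$ are invariant
by \eqref{eq:join}. They belong to $\A$, since $\ell_2$ meets $\ell_1$ only at
$o$. The fourth line of $\A$ through $p$ must then be $U_1$ or $U_2$. So $p$ is
one of the points $T_j\cap U_k$, and $n_4\le2+6$. By \eqref{eq:e} and
$e_2\le2$, we conclude that
\[
n_4=8,\qquad e_2=2,
\]
and that the six points $T_j\cap U_k$ are distinct and quadruple.

We claim that $k_L\in\{2,3\}$ for all $L\in\A$. We have $k_{U_1}=k_{U_2}=3$,
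and all quadruple points lie on $\ell_1\cup U_1\cup U_2$, so $k_L\le3$. If
$L\cap\ell_1$ is not a quadruple point, then $L$ is some $T_j$ or $U_k$, and
$k_L\ge2$. Since $e_2=2$, the same holds with $\ell_2$ in place of $\ell_1$. In
the remaining case, $L\cap\ell_1$ and $L\cap\ell_2$ are both quadruple, and they
are distinct because $o\notin L$. This proves the claim.

As $\sum_Lk_L=32$, six lines have $k_L=3$ and seven have $k_L=2$. They join
$6\cdot3+7=25$ of the $28$ pairs of quadruple points, again contradicting Lemma
\ref{lem:pairs}(ii).
\end{proof}

Together with Propositions \ref{P:small} and \ref{P:conic}(v), this proves
Theorem \ref{thmA}.

\begin{remark}
The count above does not apply to $d=13$, $m=5$, the case which is also
excepted in \cite{DP}. Indeed, for
$\theta=x^5\partial_x+y^5\partial_y+z^5\partial_z$ the polynomial $W$ is a
constant multiple of $xyz(x^4-y^4)(y^4-z^4)(z^4-x^4)$. Removing $x$ and $y-z$
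leaves thirteen invariant lines with $m=5$, none of which contains the zero
$(0:1:1)$. However, by Proposition \ref{P:conic}(ii), a counterexample with
$m=5$ would have $\nu(\A)=1$ and $\nu(\A')=0$. Quoting Terao's Conjecture for
thirteen lines \cite{DIM,BK}, as is done in \cite{AS}, therefore removes this
case too.
\end{remark}

\end{document}
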